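\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ehr}[2]{\mathrm{ehr}_{#1}(#2)}
\newcommand{\denom}[1]{\mathrm{denom}(#1)}

\begin{document}

\title{Quasi-period collapse and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational polytope is pseudo-integral if its Ehrhart quasi-polynomial is a polynomial. In the plane this property depends only on the cones at the vertices. We study which fans, or equivalently which toric varieties, carry a pseudo-integral polytope that is not a lattice polytope. Our main result is a universality theorem: for every affine variety $V$ over $\Q$ and every $n\geq 4$ there is a fan in $\R^n$ whose non-lattice pseudo-integral polytopes map onto the rational points of $V$. For $n\geq 5$ half-integral polytopes suffice.

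It follows that deciding whether a fan carries such a polytope is equivalent to Hilbert's tenth problem over $\Q$ in every dimension $n\geq 4$, and for half-integral polytopes in every dimension $n\geq 5$. Both thresholds are sharp, since we give algorithms in all smaller dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The number of lattice points in the dilates of a rational polytope can be a polynomial even if the polytope has non-integral vertices. This happens for Gelfand--Tsetlin polytopes \cite{DLMA04}, and by \cite{MAW05} it happens for every denominator in every dimension $n\geq 2$. An explanation by cutting and rearranging was proposed in \cite{HMA08}. Much is known in the plane. A half-integral polygon has a polynomial Ehrhart function exactly when it satisfies Pick's formula and each of its edges contains a lattice point, and \cite{Boh24} uses this to determine all Ehrhart polynomials that arise. Arbitrary denominators are treated in \cite{Lis26}. For duals of LDP polygons, \cite{KW18} reads off the quasi-period from the singularities of the toric surface. For one given polytope of fixed dimension, the question can be decided in polynomial time \cite{Woo05}.

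Is there a comparable explanation in higher dimensions? A description in terms of singularities should at least tell us on which toric varieties the phenomenon occurs. So we fix a fan and ask whether one of the infinitely many polytopes with this normal fan is a non-lattice polytope with a polynomial Ehrhart function. In toric language, we ask for an ample Weil divisor that is not Cartier and has a polynomial Hilbert function. We will see that the answer is given by linear algebra up to dimension $3$, while from dimension $4$ on it can depend on the rational points of an arbitrary variety.

We now fix notation and recall the results we need. For background on Ehrhart theory see \cite{BR15}. All polytopes $P\subseteq\R^n$ are convex and full-dimensional, and all fans are complete and rational. For a rational polytope $P$, the \textit{denominator} $\denom{P}$ is the least positive integer whose product with every vertex lies in $\Z^n$. We call $P$ \textit{half-integral} if $\denom{P}=2$. By Ehrhart's theorem,
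\begin{align*}
\ehr{P}{t}:=|tP\cap\Z^n|=\sum_{j=0}^n e_j(t)t^j \qquad (t\in\Z_{\geq 1})
\end{align*}
with functions $e_j$ of period $\denom{P}$, and $e_n$ is the volume of $P$. If all $e_j$ are constant, then $P$ is \textit{pseudo-integral}. For a half-integral polytope this is the same as quasi-period collapse. We say that $P$ has \textit{integral facets} if the affine hull of each facet contains a lattice point.

\begin{thm}[\cite{McM78}, {\cite[Theorem 3]{BSW08}}]\label{second_coefficient}
The function $e_{n-1}$ of a rational polytope $P\subseteq\R^n$ is constant if and only if $P$ has integral facets.
\end{thm}

We also use two facts from number theory.

\begin{thm}[\cite{Cho70}, \cite{Oka77}]\label{Chowla}
For an odd prime $p$, the numbers $\cot(\pi i/p)$ with $1\leq i\leq\frac{p-1}{2}$ are linearly independent over $\Q$.
\end{thm}

\begin{thm}[\cite{Rob49}, {\cite[5.4]{EMPS17}}]\label{Robinson}
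For every prime $p$ one can compute an integer polynomial $g_p(x,y_1,\dotsc,y_e)$ such that a rational number $x$ lies in the local ring $\Z_{(p)}$ if and only if $g_p(x,\cdot)$ has a rational zero.
\end{thm}

Our main result is the following universality theorem.

\begin{thm}\label{main_result}
Let $n\geq 4$, and let $V(\Q)\subseteq\Q^d$ be the set of common rational zeros of finitely many integer polynomials. Then one can construct a fan $\Sigma$ in $\R^n$ and linear functions $z_0>0,z_1,\dotsc,z_d$ of the edge lengths of the polytopes with normal fan $\Sigma$, such that
\begin{align*}
P\mapsto\left(\frac{z_1(P)}{z_0(P)},\dotsc,\frac{z_d(P)}{z_0(P)}\right)
\end{align*}
maps the set of non-lattice pseudo-integral polytopes with normal fan $\Sigma$ onto $V(\Q)$. If $n\geq 5$, then $\Sigma$ can be chosen so that, in addition, every point of $V(\Q)$ is the image of a half-integral pseudo-integral polytope.
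\end{thm}

\textit{Hilbert's tenth problem over $\Q$} asks whether a given integer polynomial has a rational zero. We call two decision problems \textit{equivalent} if an instance of either can be transformed algorithmically into an instance of the other with the same answer. We can then settle the status of our question in every dimension.

\begin{thm}\label{dichotomy}
Fix $n\geq 1$ and consider the following problems for a given fan $\Sigma$ in $\R^n$.
\begin{itemize}
\item[(A)] Is $\Sigma$ the normal fan of a non-lattice pseudo-integral polytope?
\item[(B)] Is $\Sigma$ the normal fan of a half-integral polytope with quasi-period collapse?
\end{itemize}
Problem {\rm(A)} is decidable for $n\leq 3$ and equivalent to Hilbert's tenth problem over $\Q$ for $n\geq 4$. Problem {\rm(B)} is decidable for $n\leq 4$ and equivalent to Hilbert's tenth problem over $\Q$ for $n\geq 5$.
\end{thm}

The recent preprint \cite{OAI26} proves that Hilbert's tenth problem over $\Q$ is undecidable; see also \cite{Sun26}. With this result, (A) is decidable exactly for $n\leq 3$ and (B) exactly for $n\leq 4$. None of our proofs depends on that preprint. Corollary \ref{two_edges} gives an undecidability statement that needs only Matiyasevich's theorem.

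The construction is explicit and combines several known ideas. Cancellation between non-integral vertices underlies the examples of \cite{MAW05} and the cancelling tuples of \cite{KW18}. We apply it to faces of codimension $2$, whose contributions are weighted by their volumes. We tie these volumes together by von Staudt's addition of points on a line, as in Mn\"ev's universality theorem \cite{Mne88}, and we turn sums of powers into arbitrary forms by finite differences, as in the Prouhet--Tarry--Escott problem.

The paper is organized as follows. In section 2 we describe the pseudo-integral polytopes with a given normal fan by homogeneous equations, and in section 3 we solve these equations in small dimensions. Section 4 constructs our fans and determines all their polytopes. Section 5 computes the Ehrhart quasi-polynomials of these polytopes. The last section completes the proofs of \ref{main_result} and \ref{dichotomy}.

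\section{Pseudo-integral polytopes with a given normal fan}

Let $\Sigma$ be a fan in $\R^n$ with primitive ray generators $v_1,\dotsc,v_l$. For $c\in\R^l$ put
\begin{align*}
P_c:=\{x\in\R^n\mid\langle v_\rho,x\rangle\geq -c_\rho\text{ for all }\rho\}.
\end{align*}
Let $E\subseteq\R^l$ be the rational subspace of those $c$ for which every maximal cone $\sigma$ has a point $p_\sigma(c)$ with $\langle v_\rho,p_\sigma(c)\rangle=-c_\rho$ for all $v_\rho\in\sigma$. The point $p_\sigma(c)$ depends linearly on $c$. The polytopes with normal fan $\Sigma$ are the $P_c$ with $c$ in the cone
\begin{align*}
\cT:=\{c\in E\mid\langle v_\rho,p_\sigma(c)\rangle>-c_\rho\text{ whenever }v_\rho\notin\sigma\},
\end{align*}
which is open in $E$, and their vertices are the $p_\sigma(c)$.

Such a polytope has integral facets if and only if $c\in\Lambda:=E\cap\Z^l$. The $c\in E$ with all $p_\sigma(c)\in\Z^n$ form a sublattice $\Lambda_0\subseteq\Lambda$ of finite index. We write $\Gamma:=\Lambda/\Lambda_0$ and $D:=|\Gamma|$. For $c\in\cT\cap\Lambda$, the denominator of $P_c$ is the order of the class of $c$ in $\Gamma$.

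The first part of the next proposition is a standard consequence of Brion's formula; compare \cite{McM78}.

\begin{prop}\label{equations}
For $\gamma\in\Gamma$ and $0\leq j\leq n$ one can compute rational forms $H_{\gamma,j}$ of degree $j$ on $E$ such that for all $c\in\cT\cap\Lambda$ of class $\gamma$ we have
\begin{align*}
\ehr{P_c}{t}=\sum_{j=0}^nH_{t\gamma,j}(c)\,t^j.
\end{align*}
A rational polytope $P_c$ with $c\in\cT$ is pseudo-integral if and only if $c\in\Lambda$ and its class $\gamma$ satisfies
\begin{align}\label{system}
H_{\tau\gamma,j}(c)=H_{0,j}(c)\qquad\text{for }1\leq\tau<D,\ 0\leq j\leq n-2.
\end{align}
\end{prop}
\begin{proof}
Brion's formula \cite{Bri88} gives
\begin{align*}
\sum_{x\in P_c\cap\Z^n}e^{\langle\xi,x\rangle}=\sum_\sigma e^{\langle\xi,p_\sigma(c)\rangle}R_{\sigma,\gamma}(\xi),
\end{align*}
where $R_{\sigma,\gamma}$ is the meromorphic continuation of $\sum e^{\langle\xi,x-p_\sigma(c)\rangle}$, summed over the lattice points $x$ of the tangent cone at $p_\sigma(c)$. This function depends only on $\sigma$ and on $p_\sigma(c)$ modulo $\Z^n$, hence only on $\sigma$ and $\gamma$. On a generic rational line $\xi=\varepsilon\xi_0$ it has a computable Laurent series with rational coefficients and a pole of order at most $n$.

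Taking the constant term in $\varepsilon$ shows that $|P_c\cap\Z^n|$ is a polynomial of degree at most $n$ in $c$, which depends only on $\gamma$. Let $H_{\gamma,j}$ be its homogeneous parts. Since $tP_c=P_{tc}$, the formula follows.

By \ref{second_coefficient}, a pseudo-integral $P_c$ has $c\in\Lambda$, and for $c\in\Lambda$ the two leading coefficients are constant. The remaining coefficients are constant if and only if \eqref{system} holds.
\end{proof}

For $n=2$ the conditions \eqref{system} involve only $\gamma$, so pseudo-integrality depends only on the vertex cones up to lattice translation. In general they are homogeneous, so we can replace integer points by rational points.

\begin{lemma}\label{scaling}
Let $\Lambda'$ be a lattice, $c_0\in\Lambda'$ and $c\in\Lambda'\otimes\Q$. If $c-c_0\in D\Lambda'\otimes\Z_{(p)}$ for all primes $p\mid D$, then a positive integer multiple of $c$ lies in $c_0+D\Lambda'$.
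\end{lemma}
\begin{proof}
The denominator of $c$ is prime to $D$, so it divides a positive integer $u\equiv 1\bmod D$. Then $uc\in\Lambda'$ and $uc\equiv c_0\bmod D\Lambda'$.
\end{proof}

\begin{coro}\label{upper_bound}
In every dimension, problems {\rm(A)} and {\rm(B)} reduce to Hilbert's tenth problem over $\Q$.
\end{coro}
\begin{proof}
We have to decide whether $\cT$ contains a solution of \eqref{system} in one of finitely many cosets $c_0+D\Lambda$. For (A) these are the cosets whose class $\gamma$ is nonzero, and for (B) those whose class has order $2$.

By \ref{scaling} it is enough to find a rational solution $c\in\cT$ such that the coordinates of $(c-c_0)/D$ in a basis of $\Lambda$ lie in $\Z_{(p)}$ for all $p\mid D$. By \ref{Robinson} this is the solvability over $\Q$ of further polynomial equations. The strict inequalities defining $\cT$ are of the same kind, because a rational number $x$ is positive if and only if $x(y_1^2+y_2^2+y_3^2+y_4^2)=1$ has a rational solution. Sums of squares and products combine all these equations and alternatives into one polynomial.
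\end{proof}

\section{Pseudo-integral polytopes of dimension at most three and half-integral polytopes of dimension four}

\begin{prop}\label{decidable}
Problem {\rm(A)} is decidable for $n\leq 3$, and problem {\rm(B)} is decidable for $n\leq 4$.
\end{prop}
\begin{proof}
For $n\leq 3$ all equations in \eqref{system} have degree at most $1$. For each $\gamma$ we therefore look for a point of a lattice coset that satisfies linear equations and strict linear inequalities. This is an integer linear program.

Now let $n=4$ and let $\gamma$ have order $2$. Then \eqref{system} consists of a condition on constants, one linear equation and one quadratic equation. We check the first, and we let $E'\subseteq E$ be the subspace defined by the second. Put $\Lambda':=\Lambda\cap E'$. It remains to decide, for finitely many $c_0\in\Lambda'$, whether a rational quadratic form $Q$ on $E'$ has a zero in $\cT\cap(c_0+D\Lambda')$.

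By the Hasse--Minkowski theorem we can decide whether $Q$ has a rational zero outside its radical. If it has none, then its rational zeros form a subspace, and we again have an integer linear program. Otherwise we find rational coordinates with $Q=u_1u_2+Q'(u_3,u_4,\dotsc)$. If $Q'=0$, then the zeros form two hyperplanes, and we are once more in the linear case.

So let $Q'\neq 0$. Over $\R$ and over each $\Q_p$, the zeros with $u_1\neq 0$ are dense among all zeros. Indeed, if $u_1=u_2=0$, we can move $u_1$ alone. If $u_1=0\neq u_2$, we move $(u_3,u_4,\dotsc)$ slightly to make $Q'$ nonzero and put $u_1=-Q'/u_2$.

The zeros with $u_1\neq 0$ are parametrized by $u_1,u_3,u_4,\dotsc$. By weak approximation and \ref{scaling}, a solution therefore exists if and only if $Q$ has a real zero in $\cT$ and a zero in $c_0+D\Lambda'\otimes\Z_p$ for each $p\mid D$. The real condition is decidable by Tarski's theorem. If it holds, then by compactness of $\Z_p$ there is either a solution, or a power of $D$ modulo which $Q$ has no zero on $c_0+D\Lambda'$. We search for both at the same time.
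\end{proof}

\section{A family of polytopes whose normal fan records additive relations}

In this and the next section we fix integers $k\geq 2$, $q\geq 3$, $m\geq 2$ and $N\geq 2q$, and we put
\begin{align*}
n:=k+2,\qquad M:=2N+1,\qquad \cB:=\{0,\dotsc,N\}^m.
\end{align*}
We write $\mathbf{e}_1,\dotsc,\mathbf{e}_m$ for the unit vectors of $\Z^m$. We also fix a nonempty set $\cS\subseteq\cB$ of \textit{sites}, all with first coordinate $q$. Each site $\nu$ has a \textit{type} $r(\nu)\in\{1,\dotsc,q-1\}$ prime to $q$, and $r^\ast(\nu)\in\{1,\dotsc,q-1\}$ denotes the inverse of $r(\nu)$ modulo $q$.

\begin{defi}
Let $\cC$ be the set of all $\alpha\in\R^m$ with the following property. Whenever $\delta=\lambda+\mu-\nu\neq 0$ with $\lambda,\mu,\nu\in\cB$, the number $\langle\delta,\alpha\rangle$ has the same sign as the last nonzero coordinate of $\delta$. For $\alpha\in\cC$ we put
\begin{align*}
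a_\lambda:=\langle\lambda,\alpha\rangle,\qquad h:=\alpha_1,\qquad X:=a_{(N,\dotsc,N)}.
\end{align*}
\end{defi}

All $\alpha\in\cC$ have positive coordinates and order the numbers $a_\lambda$ in the same lexicographic way. The coordinates of $\delta$ have absolute value at most $M-1$, so a geometric series shows that
\begin{align}\label{superincreasing}
\alpha_1>0\ \text{ and }\ \alpha_{j+1}\geq M\alpha_j\text{ for all }j\quad\Longrightarrow\quad\alpha\in\cC.
\end{align}

Write $u^+:=\max(u,0)$. For $\alpha\in\cC$ and $C\in\R$ we define functions on the triangle $T:=\{(x,z)\mid 0\leq z\leq x\leq X\}$ by
\begin{align*}
f(x)&:=\sum_{\nu\in\cS}\frac{r(\nu)}{q}\bigl(r^\ast(\nu)h-|x-a_\nu|\bigr)^+,\\
g(x,z)&:=C-\sum_{\lambda\in\cB}\bigl((x-a_\lambda)^++(z-a_\lambda)^++(x-z-a_\lambda)^+\bigr),
\end{align*}
and $G:=f+g$. We call the summands of $f$ \textit{tents}. The tent at $\nu$ is supported between the numbers $a_\lambda$ with $\lambda=\nu\pm r^\ast(\nu)\mathbf{e}_1\in\cB$. Two sites differ in a coordinate other than the first, so different tents have disjoint supports. Moreover, $f$ vanishes on $[0,h]$ and on $[X-h,X]$.

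The lines
\begin{align}\label{lines}
x=a_\lambda,\qquad z=a_\lambda,\qquad x-z=a_\lambda\qquad(\lambda\in\cB)
\end{align}
include the sides of $T$ and cut $T$ into cells. The function $G$ is affine on each cell. Across each interior line the slope of $g$ drops by $1$, while the slope of $f$ rises by at most $\frac{q-1}{q}$. Hence $G$ is concave, and the cells are exactly its domains of linearity.

\begin{defi}
If $\alpha\in\cC$ and $G>0$ on $T$, we define $P(\alpha,C)\subseteq\R\times\R^k\times\R=\R^n$ as the set of all $(x,w,y)$ with
\begin{align*}
w_1,\dotsc,w_k\geq 0,\qquad w_1+\dotsb+w_k\leq x\leq X,\qquad 0\leq y\leq G(x,w_1).
\end{align*}
\end{defi}

The facets of $P(\alpha,C)$ are given by $y\geq 0$, $x\leq X$, $w_j\geq 0$, $\sum w_j\leq x$ and one upper facet for each cell. A point $(x,w,y)$ is a vertex if and only if the following two conditions hold.
\begin{itemize}
\item Either $(x,w_1)$ is a vertex of a cell and $y=G(x,w_1)$, or $(x,w_1)$ is a corner of $T$ and $y=0$.
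\item The vector $(w_2,\dotsc,w_k)$ is zero or $x-w_1$ times a unit vector.
\end{itemize}

\begin{prop}\label{rigidity}
All polytopes $P(\alpha,C)$ have the same normal fan $\Sigma$. Every polytope $P'$ with normal fan $\Sigma$ is a translate of some $P(\alpha',C')$. If $P'$ has integral facets, then the translation vector, $\alpha'$ and $C'$ are integral.
\end{prop}
\begin{proof}
A vertex of a cell is the intersection of two lines \eqref{lines} of different directions. Its position relative to any other of these lines is the sign of a number $a_\lambda+a_\mu-a_\nu$ with $\lambda,\mu,\nu\in\cB$. These signs are constant on $\cC$. So the cells and their incidences do not depend on $\alpha$, and neither does the gradient of $G$ on a cell. Thus the facet normals and the vertex-facet incidences of $P(\alpha,C)$ do not depend on $(\alpha,C)$, which proves the first claim.

Let $P'$ have normal fan $\Sigma$. The linear forms $y,w_1,\dotsc,w_k,x-\sum w_j$ are a basis of the dual lattice. We translate $P'$ so that the corresponding facets pass through the origin. If $P'$ has integral facets, this is a lattice translation. Now $P'$ is given by inequalities of the same shape as $P(\alpha,C)$, with a number $X'$ and a concave function $G'$ in place of $X$ and $G$.

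Polytopes with the same normal fan have isomorphic face lattices, and corresponding faces are parallel. We apply this to the $3$-dimensional faces $w_2=\dotsb=w_k=0$. The domains of linearity of $G'$ then subdivide the triangle $0\leq z\leq x\leq X'$ with the same incidences, edge directions and gradients as the cells of $G$, and $G'>0$.

Consecutive edges on one of the lines \eqref{lines} share a vertex and are parallel. Hence the corresponding edges for $G'$ also lie on one line, of the same direction. For $0<a_\lambda<X$, the line $x=a_\lambda$ meets $z=a_\lambda$ on the side $z=x$, and it meets $x-z=a_\lambda$ on the side $z=0$. So the three corresponding lines for $G'$ have a common offset $a'_\lambda$. We put $a'_0:=0$ and $a'_{(N,\dotsc,N)}:=X'$.

If $\lambda,\mu,\lambda+\mu\in\cB$ are nonzero, then the lines $z=a_\lambda$, $x-z=a_\mu$ and $x=a_{\lambda+\mu}$ pass through one vertex. Therefore $a'_{\lambda+\mu}=a'_\lambda+a'_\mu$, and by induction $a'_\lambda=\langle\lambda,\alpha'\rangle$ with $\alpha'_j:=a'_{\mathbf{e}_j}$.

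Next we check that $\alpha'\in\cC$. The correspondence preserves the order of parallel lines. If $a_\lambda+a_\mu\leq X$, then $z=a_\lambda$ and $x-z=a_\mu$ meet in a vertex, whose position relative to $x=a_\nu$ is preserved. If $a_\lambda+a_\mu>X$, these lines do not meet in the triangle, so $a'_\lambda+a'_\mu>X'\geq a'_\nu$. In both cases $a'_\lambda+a'_\mu-a'_\nu$ has the sign of $a_\lambda+a_\mu-a_\nu$. So $\alpha'\in\cC$. On every cell, $G'$ has the same gradient as the function $G$ formed with $\alpha'$. Hence $P'=P(\alpha',C')$ with $C':=G'(0,0)$.

Finally, let $P'$ have integral facets. On a cell where $f$ vanishes, $G'$ has an integral gradient, and hence an integral constant term. The cell at the origin gives $C'\in\Z$. In the strip $X'-\alpha'_1\leq x\leq X'$ there are two cells adjacent along $z=\alpha'_j$, and their affine functions differ by $z-\alpha'_j$. So $\alpha'_j\in\Z$.
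\end{proof}

\begin{lemma}\label{denominator}
If $\alpha$ and $C$ are integral, then $\denom{P(\alpha,C)}=q/\gcd(q,h)$.
\end{lemma}
\begin{proof}
Any two of the forms $x,z,x-z$ are a lattice basis. So at each vertex $x$, $w$ and $g(x,w_1)$ are integral, and $x=a_\lambda+a_\mu$ for some $\lambda,\mu\in\cB$. Suppose $x$ lies in the support of the tent at $\nu$. Comparing $\lambda+\mu$ with $\nu\pm r^\ast(\nu)\mathbf{e}_1$ by the definition of $\cC$ shows that $\lambda+\mu-\nu\in\Z\mathbf{e}_1$. Hence $f(x)\in\frac{h}{q}\Z$ at all vertices. At the upper vertex with $x=a_\nu$ and $w=0$ we have $y\equiv\frac{h}{q}\bmod\Z$.
\end{proof}

\section{The Ehrhart quasi-polynomials of the polytopes $P(\alpha,C)$}

For an integer $x\geq 0$, the number of $w\in\Z_{\geq 0}^k$ with $\sum w_j\leq x$ is
\begin{align*}
W(x):=\binom{x+k}{k}=\frac{1}{k!}\left(x^k+\frac{k(k+1)}{2}x^{k-1}+\dotsb\right).
\end{align*}
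Let $S$ be the shift operator on $\C[x]$, given by $(Sp)(x)=p(x+1)$. Since $S-1$ lowers degrees, for $\xi\in\C\setminus\{0,1\}$ we can define
\begin{align*}
L_\xi:=(1-\xi^{-1}S)^{-1}+(1-\xi^{-1}S^{-1})^{-1}-1.
\end{align*}

\begin{lemma}\label{operator}
We have $L_{\xi^{-1}}=-L_\xi$, and $L_\xi W-\frac{\xi+1}{\xi-1}W$ has degree at most $k-2$.
\end{lemma}
\begin{proof}
The first claim follows from $(1-A)^{-1}+(1-A^{-1})^{-1}=1$, applied to $A=\xi^{-1}S$ and $A=\xi^{-1}S^{-1}$. For the second, write $S=\exp(\frac{d}{dx})$. Then $L_\xi$ is an even power series in $\frac{d}{dx}$ with constant term $\frac{2}{1-\xi^{-1}}-1=\frac{\xi+1}{\xi-1}$.
\end{proof}

In the following, $\zeta$ runs over the $q$-th roots of unity different from $1$. The fractional part has the finite Fourier expansion
\begin{align}\label{fourier}
\left\{\frac{j}{q}\right\}=\frac{q-1}{2q}+\sum_\zeta c_\zeta\zeta^j\quad(j\in\Z),\qquad c_\zeta:=\frac{1}{q(\zeta^{-1}-1)}.
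\end{align}
We write $\sim$ for two functions of $t\in\Z_{\geq 1}$ that differ by a polynomial.

\begin{prop}\label{ehrhart}
If $\alpha$ and $C$ are integral, then
\begin{align*}
\ehr{P(\alpha,C)}{t}\sim-\sum_\zeta c_\zeta\,\zeta^{ht}\sum_{\nu\in\cS}\bigl(L_{\zeta^{r(\nu)}}W\bigr)(ta_\nu).
\end{align*}
\end{prop}
\begin{proof}
Over a lattice point $(x,w)$ with $w\geq 0$ and $\sum w_j\leq x\leq tX$, the dilate $tP(\alpha,C)$ has
\begin{align*}
\bigl(t\,g(x/t,w_1/t)+1\bigr)+\lfloor t\,f(x/t)\rfloor
\end{align*}
lattice points, because the first summand is an integer. The first summands add up to a polynomial in $t$. Indeed, increasing $C$ by an integer changes their sum by a polynomial, and for large $C$ the sum is the Ehrhart function of the lattice polytope obtained by replacing $G$ with $g$. Therefore
\begin{align*}
\ehr{P(\alpha,C)}{t}\sim\sum_{x=0}^{tX}W(x)\lfloor t\,f(x/t)\rfloor.
\end{align*}

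The tents have disjoint supports, so we treat them one by one. Fix a site $\nu$ and put $r:=r(\nu)$ and $U:=t\,r^\ast(\nu)h$. Sums of polynomials over intervals with endpoints in $t\Z$ are polynomials in $t$. So by \eqref{fourier} this tent contributes
\begin{align*}
\sum_{|u|<U}W(ta_\nu+u)\left\lfloor\frac{r(U-|u|)}{q}\right\rfloor\sim-\sum_\zeta c_\zeta\sum_{|u|<U}\zeta^{r(U-|u|)}\,W(ta_\nu+u).
\end{align*}
For $\xi:=\zeta^r\neq 1$, two geometric series give
\begin{align*}
\sum_{|u|<U}\xi^{U-|u|}S^u=\xi^UL_\xi-S^U(1-\xi^{-1}S)^{-1}-S^{-U}(1-\xi^{-1}S^{-1})^{-1}.
\end{align*}
We apply this to $W$ and evaluate at $ta_\nu$. The last two terms give fixed polynomials evaluated at $ta_\nu\pm U$, so they are polynomials in $t$. In the first term $\xi^U=\zeta^{ht}$, since $r(\nu)r^\ast(\nu)\equiv 1\bmod q$.
\end{proof}

By \ref{operator}, tents of types $r$ and $q-r$ contribute with opposite signs. This is the source of all cancellation below.

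\section{Pseudo-integral polytopes and rational points}

We first choose signed positions with prescribed power sums. Put $\kappa:=2^{k(k-1)/2}$.

\begin{lemma}\label{moments}
Let $F,Q\in\Z[\alpha_2,\dotsc,\alpha_{m_0}]$ be forms of degrees $k$ and $k-1$, possibly zero. After adding new variables, one can find a nonempty finite set of vectors $\lambda$ with entries in $\{0,\dotsc,2^k\}$ and signs $\varepsilon_\lambda=\pm 1$ such that
\begin{align*}
\sum_\lambda\varepsilon_\lambda\langle\lambda,\alpha\rangle^j=
\begin{cases}
0&\text{ for }0\leq j\leq k-2,\\
\kappa\,(k-1)!\,Q&\text{ for }j=k-1,\\
\kappa\,k!\,F&\text{ for }j=k.
\end{cases}
\end{align*}
Each $\lambda$ has first coordinate $0$ and a nonzero coordinate at a new variable.
\end{lemma}
\begin{proof}
For a \textit{base} $b$ and \textit{steps} $u_1,\dotsc,u_e$, the finite difference
\begin{align*}
\sum_{I\subseteq\{1,\dotsc,e\}}(-1)^{e-|I|}\Bigl(b+\sum_{l\in I}u_l\Bigr)^j
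\end{align*}
is the integral of the $e$-th derivative of $x^j$ at $b+\sum\theta_lu_l$ over $\theta\in[0,1]^e$, multiplied by $\prod u_l$. So it is $0$ for $j<e$, it is $e!\prod u_l$ for $j=e$, and it is $(e+1)!\,(b+\frac12\sum u_l)\prod u_l$ for $j=e+1$.

Write $Q$ as a sum of monomials $\pm\alpha_{j_1}\dotsm\alpha_{j_{k-1}}$, with repetitions allowed. For each monomial take a new variable as base and the steps $u_l:=2^l\alpha_{j_l}$. Use the $2^{k-1}$ linear forms $b+\sum_{l\in I}u_l$, with the signs of the finite difference multiplied by the sign of the monomial. This gives the required sums for $j\leq k-1$. For $j=k$ it gives $\kappa\,k!\,F'$, where $F'$ is an integer form of degree $k$ that does not involve $\alpha_1$.

Now write $F-F'$ as a nonempty sum of monomials $\pm\alpha_{j_1}\dotsm\alpha_{j_k}$. For each of them do the same with another new variable as base and the steps $u_l:=2^{l-1}\alpha_{j_l}$. This changes nothing for $j<k$ and adds $\kappa\,k!\,(F-F')$ for $j=k$.

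The forms belonging to one monomial are distinct, since subsets of the powers of $2$ have distinct sums. Forms belonging to different monomials are distinguished by their bases.
\end{proof}

The next theorem is the precise form of our main result.

\begin{thm}\label{realization}
Let $k\geq 2$. Suppose that $q$ is an odd prime and $1\leq s\leq\frac{q-1}{2}$, or that $q=4$ and $s=1$. For $1\leq i\leq s$ let $F_i,Q_i\in\Z[z_0,\dotsc,z_d]$ be forms of degrees $k$ and $k-1$, possibly zero. Put $N:=\max(2q,2^k)$ and $M:=2N+1$. Then one can construct a fan $\Sigma$ in $\R^{k+2}$ and linear functions $h>0$, $z_0>0$, $z_1,\dotsc,z_d$ of the edge lengths of its polytopes with the following properties.
\begin{itemize}
\item[(1)] A rational polytope with normal fan $\Sigma$ is a non-lattice pseudo-integral polytope if and only if it has integral facets, $q\nmid h$, and $F_i(z)=Q_i(z)=0$ for all $i$. If it has integral facets, then $h$ and $z$ are integral.
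\item[(2)] Let $h\geq 1$ be an integer with $q\nmid h$, and let $z\in\Z^{d+1}$ be a common zero of all $F_i,Q_i$ with $z_0\geq Mh$. Then these values are attained by a pseudo-integral polytope with normal fan $\Sigma$ and denominator $q/\gcd(q,h)$.
\end{itemize}
\end{thm}
\begin{proof}
We regard $F_i$ and $Q_i$ as forms in $\alpha_2,\dotsc,\alpha_{d+3}$ by substituting
\begin{align*}
z_0:=\alpha_2,\qquad z_j:=\alpha_{j+3}-(2M)^j\alpha_3\quad(1\leq j\leq d).
\end{align*}
We apply \ref{moments} to each pair $(F_i,Q_i)$, with different new variables for different $i$, and let $m$ be the total number of variables. For each vector $\lambda$ obtained from the $i$-th pair we introduce the site $\lambda+q\mathbf{e}_1$. Its type is $i$ if $\varepsilon_\lambda=1$ and $q-i$ if $\varepsilon_\lambda=-1$. These sites are distinct.

Let $\Sigma$ be the fan from \ref{rigidity}. By \eqref{superincreasing} it can be computed from $\alpha=(1,M,M^2,\dotsc)$ and a large $C$. The differences of consecutive numbers $a_\lambda$ are fixed multiples of the lengths of the upper edges of the polygon $P(\alpha,C)\cap\{w=0\}$. So $h=\alpha_1$ and the $z_j$ are linear functions of the edge lengths.

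Let $\alpha$ and $C$ be integral. For a polynomial $p(x)=p_kx^k+p_{k-1}x^{k-1}+\dotsb$, the vectors of the $i$-th pair satisfy
\begin{align*}
\sum_\lambda\varepsilon_\lambda\,p\bigl(tqh+t\langle\lambda,\alpha\rangle\bigr)=\kappa\,k!\,p_k\,(F_i+qhQ_i)\,t^k+\kappa\,(k-1)!\,p_{k-1}\,Q_i\,t^{k-1}
\end{align*}
by \ref{moments}. We use this for $p=L_{\zeta^i}W$. With \ref{operator} and \ref{ehrhart} we obtain
\begin{align}\label{periodic_part}
\ehr{P(\alpha,C)}{t}\sim-\kappa\sum_{i=1}^s\varphi_i(ht)\left((F_i+qhQ_i)\,t^k+\frac{k+1}{2}\,Q_i\,t^{k-1}\right),
\end{align}
where
\begin{align*}
\varphi_i(j):=\sum_\zeta c_\zeta\,\frac{\zeta^i+1}{\zeta^i-1}\,\zeta^j.
\end{align*}

We claim that for $q\nmid h$ no nontrivial rational linear combination of the functions $t\mapsto\varphi_i(ht)$ is constant. For $q=4$ the values of $\varphi_1$ at $0,1,2,3$ are $\frac14,-\frac14,-\frac14,\frac14$, and the claim follows. If $q$ is prime, then the characters $t\mapsto\zeta^{ht}$ are distinct and nontrivial. So if $\sum\rho_i\varphi_i(ht)$ is constant, then $\sum\rho_i\frac{\zeta^i+1}{\zeta^i-1}=0$ for every $\zeta$. For $\zeta=\exp(2\pi\sqrt{-1}/q)$ this says that $\sum\rho_i\cot(\pi i/q)=0$, and all $\rho_i$ vanish by \ref{Chowla}.

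Hence, for $q\nmid h$, the right side of \eqref{periodic_part} is a polynomial if and only if all $F_i$ and $Q_i$ vanish at $z$. By \ref{denominator}, $P(\alpha,C)$ is a lattice polytope if and only if $q\mid h$. A pseudo-integral polytope has integral facets by \ref{second_coefficient}. By \ref{rigidity}, every polytope with normal fan $\Sigma$ and integral facets is a lattice translate of some $P(\alpha,C)$ with integral $\alpha$ and $C$. This proves (1).

For (2) put $\alpha_1:=h$, $\alpha_2:=z_0$ and $\alpha_{j+3}:=z_j+(2M)^j\alpha_3$ with a large integer $\alpha_3$. Choose the remaining coordinates of $\alpha$ successively as large integers. Then $\alpha\in\cC$ by \eqref{superincreasing}, and $P(\alpha,C)$ has the required properties for a large integer $C$.
\end{proof}

For half-integral polytopes, \ref{realization} provides only two equations, and in dimension $5$ they have degrees $2$ and $3$. This is already enough.

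\begin{lemma}\label{quadric_cubic}
Given a finite system of integer polynomial equations, one can construct each of the following systems in more variables:
\begin{itemize}
\item[(1)] a finite system of integer equations of degree at most $2$;
\item[(2)] a pair of integer equations of degrees at most $2$ and $3$.
\end{itemize}
In both cases, forgetting the new variables is a bijection onto the solutions of the given system, over $\Q$ and over $\Z$.
\end{lemma}
\begin{proof}
For (1) we follow Skolem and introduce a new variable for each product needed to build up the monomials. For (2) we start from a system as in (1) in variables $x_j$. We write its equations as $\ell_a(x,y)=0$ with affine linear functions $\ell_a$, where $y_{jl}$ stands for $x_jx_l$. Now regard the $y_{jl}$ and $u$ as new variables and put
\begin{align*}
Q:=u-\sum_jx_j^2,\qquad F:=u^2-2\sum_{j,l}y_{jl}x_jx_l+\sum_{j,l}y_{jl}^2+\sum_a\ell_a(x,y)^2.
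\end{align*}
If $Q=0$, then $F=\sum_{j,l}(y_{jl}-x_jx_l)^2+\sum_a\ell_a(x,y)^2$. So $Q=F=0$ holds at a real point if and only if $u=\sum x_j^2$, $y_{jl}=x_jx_l$ and all $\ell_a$ vanish.
\end{proof}

\begin{proof}[Proof of \ref{main_result}]
Put $k:=n-2$. By \ref{quadric_cubic} we can describe $V(\Q)$, with auxiliary variables, by $s\geq 1$ equations of degree at most $2$. We homogenize them with $z_0$ to forms $F_i$ of degree $k$. Then we apply \ref{realization} with $Q_i=0$ and a prime $q\geq 2s+1$. By (1), every non-lattice pseudo-integral polytope with normal fan $\Sigma$ is mapped into $V(\Q)$. Every rational solution has integer homogeneous coordinates with $z_0$ as large as we like. So by (2) with $h=1$ the map is onto.

If $n\geq 5$, then $k\geq 3$, and we use the pair of equations from \ref{quadric_cubic} instead. We homogenize them to forms $Q_1$ and $F_1$ of degrees $k-1$ and $k$, and apply \ref{realization} with $q=4$. Taking $h=2$ in (2) gives half-integral polytopes.
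\end{proof}

\begin{proof}[Proof of \ref{dichotomy}]
The decidable cases are \ref{decidable}, and both problems reduce to Hilbert's tenth problem over $\Q$ by \ref{upper_bound}. Conversely, let $V(\Q)$ be the set of rational zeros of a given polynomial. For $n\geq 4$, the fan from \ref{main_result} is a positive instance of (A) if and only if $V(\Q)\neq\emptyset$. For $n\geq 5$ the same holds for (B).
\end{proof}

If we also prescribe two edge lengths, we lose homogeneity and reach Hilbert's tenth problem over $\Z$.

\begin{coro}\label{two_edges}
Let $n\geq 4$. There is no algorithm that decides, for a fan $\Sigma$ in $\R^n$ and prescribed lattice lengths of two edges, whether there is a non-lattice pseudo-integral polytope with normal fan $\Sigma$ and these edge lengths.
\end{coro}
\begin{proof}
By \cite{Mat70} and \ref{quadric_cubic}, it is undecidable whether a system $g_1=\dotsb=g_s=0$ of degree at most $2$ has an integer solution. Apply \ref{realization} with $k=n-2$, a prime $q\geq 2s+1$, $Q_i:=0$ and
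\begin{align*}
F_i:=z_0^k\,g_i(Mz_1/z_0,\dotsc,Mz_d/z_0).
\end{align*}
The upper edges of $P(\alpha,C)\cap\{w=0\}$ over $[0,h]$ and $[Nh,\alpha_2]$ have integral slopes, so their lattice lengths are $h$ and $z_0-Nh$. We prescribe the lengths $1$ and $M-N$, that is, $h=1$ and $z_0=M$. By \ref{realization}, a polytope as required exists if and only if the $g_i$ have a common integer zero.
\end{proof}

\begin{rem}
The arithmetic is visible in simple cases. Take $k=2$, $q=4$, $Q_1=0$ and $F_1=z_1^2-2z_0^2$. By \eqref{periodic_part}, the half-integral $4$-polytopes with integral facets and this normal fan satisfy
\begin{align*}
\ehr{P}{t}\sim-\tfrac12(-1)^t(z_1^2-2z_0^2)\,t^2.
\end{align*}
The coefficient $z_1^2-2z_0^2$ takes both signs, but there is no collapse because $\sqrt2$ is irrational. Similarly, \ref{main_result} gives for each positive integer $b$ a fan in $\R^5$ that carries a half-integral polytope with quasi-period collapse if and only if $y^2=x^3-b^2x$ has a rational point with $y\neq 0$, that is, if and only if $b$ is a congruent number.
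\end{rem}

\begin{rem}
Our fans have many rays and are not simplicial, because the additive relations come from non-simple vertices. We do not know whether \ref{main_result} holds for simplicial fans. Our results also do not concern duals of Fano polytopes, where the fan determines the polytope. For them, an extension of the description in \cite{KW18} to higher dimensions remains possible.
\end{rem}

\end{document}
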